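\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fn}{\mathbb{F}_n^+}
\newcommand{\Fock}{\ell^2(\mathbb{F}_n^+)}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\mt}{\varnothing}
\newcommand{\ep}{\varepsilon}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vac}{\mathcal{V}_{ac}}
\newcommand{\vl}{\mathcal{V}_{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}

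\begin{document}

\title[Kaplansky density for free semigroup algebras]
{A Short Proof of the Kaplansky Density Theorem\\ for Free Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47L80}

\begin{abstract}
Davidson, Li and Pitts proved that the unit ball of the non-commutative disk algebra is weak-$*$ dense in the unit ball of a free semigroup algebra exactly when the underlying representation is regular. We deduce this, at all matrix levels, from the Wold decomposition and Goldstine's theorem, without the structure theory of free semigroup algebras. We also give an elementary proof of Kennedy's theorem that absolutely continuous representations have wandering vectors. Together these yield a self-contained proof that density holds for every free semigroup algebra with $2\le n<\infty$ generators.
\end{abstract}
\maketitle

Let $S_1,\dots,S_n$ be isometries with pairwise orthogonal ranges. The norm closed unital algebra they generate is always a copy of Popescu's non-commutative disk algebra $\fA_n$. Its closure $\fS$ in the weak operator topology (\wot) is called a free semigroup algebra \cite{DP1}, and depends very much on the isometries. Davidson, Li and Pitts \cite[Section~5]{DLP} determined when every contraction in $\fS$ is a limit of contractions from $\fA_n$. This happens if and only if the representation is \emph{regular}, meaning that its absolutely continuous and type L parts agree.

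Their proof applies the Structure Theorem of Davidson, Katsoulis and Pitts \cite{DKP} both to $\fS$ and to $\fA_n^{**}$. Results on the span of wandering vectors are used to match the two structure projections. The natural map of $\fA_n^{**}$ into $\fS$ is then shown to be a complete quotient map, and Goldstine's theorem gives density. The converse uses a decomposition of representations into types, a theorem of \cite{DKP} on isometries, and the ideal theory of \cite{DP2}. Davidson, Dor-On and Li \cite[Theorem~9.2]{DDL} extended the density theorem to directed graphs, again by way of a structure theorem and the second dual. Davidson and Yang \cite{DY} identified the weak-$*$ closed algebra of an absolutely continuous representation. Kennedy \cite{K1,K2} then proved, by dual algebra techniques, that for $n\ge2$ such a representation is spanned by wandering vectors. It follows that regularity is automatic.

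The purpose of this note is to give a direct proof. We keep from \cite{DLP} the use of intertwiners and the plan of lifting to the second dual, but the lift is written down at once. Suppose that a contraction $T\in\fS$ has the same Fourier series as a contraction $A$ on Fock space. Take $T$ on the central summand belonging to the given representation, and a cluster point of the Ces\`aro means of $A$ on the complementary summand. The result is visibly a contraction. It differs from that cluster point by an operator which kills all wandering vectors, and the Wold decomposition puts every such operator in $\fA_n^{**}$. For the converse, it is enough to test density on the operators $S_1^{*k}$.

The lifting occupies Section~\ref{S:lift}. Section~\ref{S:abs} relates it to the definition of regularity, and Section~\ref{S:kap} completes the proof of the theorem of Davidson, Li and Pitts. We assume only the standard facts listed in Section~\ref{S:prelim}; no result of \cite{DKP,DLP,K1,K2} is used without proof. Section~\ref{S:wander} is a supplement, not needed for the main theorem, in which a short proof of Kennedy's result removes the hypothesis of regularity.

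%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

Fix $2\le n<\infty$, and let $\Fn$ be the set of words in $1,\dots,n$, including the empty word $\mt$. On the Fock space $\Fock$, with basis $\{\xi_w\}$, put $L_i\xi_w=\xi_{iw}$. The unital norm closed algebra, unital \wot-closed algebra and C*-algebra generated by the $L_i$ are denoted by $\fA_n$, $\fL_n$ and $\cE_n$. We write $\lambda$ for the identity representation of $\cE_n$, and $Q_k$ for the projection onto the closed span of $\{\xi_w:|w|\ge k\}$.

A \emph{representation} will mean a unital $*$-representation $\sigma$ of $\cE_n$ on a Hilbert space $\cH\neq\{0\}$. Through $S_i=\sigma(L_i)$, these correspond to $n$-tuples of isometries with orthogonal ranges, and each is completely isometric on $\fA_n$ \cite{Po1,Po2}. Their restrictions to $\fA_n$ are the $*$-extendible representations of \cite{DLP}. Let $\fS$ be the \wot-closure of $\sigma(\fA_n)$, let $\fW=\sigma(\cE_n)''$, and put $S_w=S_{i_1}\cdots S_{i_k}$ for $w=i_1\dots i_k$.

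An \emph{intertwiner} is a bounded operator $X:\Fock\to\cH$ with $S_iX=XL_i$ for all $i$. The space of intertwiners is $\cX(\sigma)$. A vector $x$ is \emph{wandering} if the vectors $S_wx$ are orthonormal, or equivalently if $x=X\xi_\mt$ for an isometric intertwiner $X$.

We use the following four facts.

\begin{enumerate}
\item[(A)] \emph{Ces\`aro means} \cite{DP1}. For $A\in M_k(\fL_n)$, the Ces\`aro means of the Fourier series of $A$ lie in $M_k(\fA_n)$, have norm at most $\|A\|$, and converge weak-$*$ to $A$.

\item[(B)] \emph{The Wold decomposition} \cite{Po1}. Let $\cM$ be a closed subspace invariant for the $S_i$, and let $\cW=\cM\ominus\sum_iS_i\cM$. The unit vectors of $\cW$ are wandering, and
\[
 \cM=\cM_p\oplus\cM_c,\qquad\text{where}\quad \cM_p=\bigoplus_w S_w\cW\quad\text{and}\quad \cM_c=\sum_iS_i\cM_c .
\]
The last identity gives $S_j^*\cM_c\subset\cM_c$, so $\cM_c$ reduces $\sigma$.

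\item[(C)] \emph{The second dual} \cite[Section~10.1]{KR}. If $\pi$ has the universal representation of $\cE_n$ as a summand, then every bounded functional on $\cE_n$ has the form $\ip{\pi(\cdot)x,y}$. Moreover $\pi$ extends to an isometric weak-$*$ homeomorphism of $M_k(\cE_n)^{**}$ onto $M_k(\pi(\cE_n)'')$ for every $k$.

\item[(D)] \emph{Central carriers} \cite[Section~5.5]{KR}. If a subspace $\cH$ reduces a von Neumann algebra $\fM$, then the projection $Z$ onto the closed span of $\fM'\cH$ is central in $\fM$. Restriction to $\cH$ is a $*$-isomorphism of $Z\fM$ onto the von Neumann algebra $\fM|_\cH$.
\end{enumerate}

It remains to recall the meaning of regularity. Let $\fS_0^k$ be the \wot-closed span of $\{S_w:|w|\ge k\}$, and let $\fJ=\bigcap_{k\ge1}\fS_0^k$.

\begin{defn}
A vector $x\in\cH$ is \emph{absolutely continuous} if there are $\zeta,\eta\in\Fock$ with $\ip{\sigma(a)x,x}=\ip{a\zeta,\eta}$ for all $a\in\fA_n$. The set $\vac$ of these vectors is the \emph{absolutely continuous part}. The \emph{type L part} is $\vl=\bigcap_{T\in\fJ}\ker T$. The representation $\sigma$ is \emph{regular} if $\vac=\vl$.
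\end{defn}

In \cite{DKP,DLP} the type L part is written $P^\perp\cH$, where $P$ is the projection with $\fJ=\fW P$. This is evidently the same subspace, and we shall have no need of $P$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intertwiners and bounded approximation}\label{S:lift}

It is well known that, in the absence of wandering vectors, every invariant subspace is reducing; see \cite{DKP,DLP}. We apply the same reasoning to one operator at a time.

\begin{lem}\label{L:kill}
Let $\pi$ be a representation, and suppose that $D\in\pi(\cE_n)''$ annihilates every wandering vector of $\pi$. Then $Dx\in\overline{\pi(\fA_n)x}$ for every vector $x$.
\end{lem}

\begin{proof}
Apply (B) to $\cM=\overline{\pi(\fA_n)x}$. As $\cM_p$ is spanned by wandering vectors, $D\cM_p=\{0\}$. As $\cM_c$ reduces $\pi$, we have $D\cM_c\subset\cM_c$.
\end{proof}

The next result is the main step. It requires no hypothesis on $\sigma$.

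\begin{thm}\label{T:lift}
Let $T=[T_{ij}]\in M_k(\fW)$ and $A=[A_{ij}]\in M_k(\fL_n)$ be contractions such that
\[
 T_{ij}X=XA_{ij}\quad\text{for all } X\in\cX(\sigma)\text{ and all } i,j .
\]
Then there is a net $(a_\nu)$ in the unit ball of $M_k(\fA_n)$ such that $\sigma(a_\nu)\to T$ and $a_\nu\to A$ in the weak-$*$ topologies of $M_k(\fW)$ and $M_k(\fL_n)$.
\end{thm}

\begin{proof}
Let $\pi$ be the direct sum of $\sigma$, $\lambda$ and the universal representation. Identify $\fM=\pi(\cE_n)''$ with $\cE_n^{**}$, and $\fA_n^{**}$ with $\fA_n^{\perp\perp}\subset\fM$. By (A), the images under $\pi$ of the Ces\`aro means of $A$ have a weak-$*$ cluster point $B$ in the unit ball of $M_k(\fA_n^{**})$, and
\begin{equation}\label{E:B}
 B_{ij}Y=YA_{ij}\quad\text{for all } Y\in\cX(\pi).
\end{equation}
Let $Z$ be the central projection associated with $\cH$ in (D), and let $\widetilde T\in M_k(Z\fM)$ be the contraction which restricts to $T$. Define $C\in M_k(\fM)$ by
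\[
 C_{ij}=\widetilde T_{ij}+(I-Z)B_{ij}.
\]
This is a direct sum of two contractions, so $\|C\|\le1$.

Fix $i,j$ and put $D=C_{ij}-B_{ij}\in Z\fM$. For $X\in\cX(\sigma)\subset\cX(\pi)$ we have $DX=T_{ij}X-XA_{ij}=0$. If $Y\in\cX(\pi)$ and $R\in\fM'$, then $P_\cH RY\in\cX(\sigma)$, and so
\[
 P_\cH RDY=DP_\cH RY=0 .
\]
Thus the range of $DY$ is orthogonal to $\fM'\cH$, whence $DY=ZDY=0$. In particular $D$ annihilates the wandering vectors of $\pi$. By Lemma~\ref{L:kill}, $\ip{Dx,y}=0$ whenever $\ip{\pi(\cdot)x,y}$ vanishes on $\fA_n$. By (C), this says that $D\in\fA_n^{\perp\perp}$.

Hence $C$ lies in the unit ball of $M_k(\fA_n^{\perp\perp})=M_k(\fA_n)^{**}$. Goldstine's theorem provides contractions $a_\nu\in M_k(\fA_n)$ with $\pi(a_\nu)\to C$ weak-$*$. On the summand $\sigma$, the limit is $T$. On the summand $\lambda$ it is $A$, because $C_{ij}Y=B_{ij}Y=YA_{ij}$ by \eqref{E:B}, where $Y$ is the inclusion of that summand.
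\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absolute continuity}\label{S:abs}

To bring regularity into play, we describe $\vac$ by means of intertwiners. The description is that of \cite[Theorem~2.7]{DLP}, and we include a proof for completeness. Its first half adapts the argument of \cite[Theorem~1.6]{DKP}, and its last step comes from \cite{DP1}.

\begin{prop}\label{P:ac}
The union of the ranges of the operators in $\cX(\sigma)$ is a closed subspace, and equals $\vac$.
\end{prop}

\begin{proof}
Let $0\ne x\in\vac$, say $\ip{\sigma(a)x,x}=\ip{a\zeta,\eta}$. The invariant subspace $\cM$ of $\sigma\oplus\lambda$ generated by $x\oplus\zeta$ is orthogonal to $x\oplus(-\eta)$. Since $\bigcap_kQ_k\Fock=\{0\}$, its part $\cM_c$ lies in $\cH\oplus0$. So $\cM_c$ is also orthogonal to $x\oplus\zeta$, that is, $x\oplus\zeta\in\cM_p$. As $\cM$ is cyclic, the space $\cW$ of (B) has dimension at most one. Thus $\cM_p$ is the range of an isometry $V\in\cX(\sigma\oplus\lambda)$, and $x$ is in the range of $P_\cH V\in\cX(\sigma)$.

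Conversely, let $x=\lim x_j$, with each $x_j$ in the linear span of the ranges. The identity $\ip{\sigma(a)X\zeta,x}=\ip{a\zeta,X^*x}$ shows that $\ip{\sigma(\cdot)x_j,x}$ extends from $\fA_n$ to a weak-$*$ continuous functional on $\fL_n$. By (A), such extensions preserve norms, so they form a Cauchy sequence. Its limit is weak-$*$ continuous, and therefore
\[
 \ip{\sigma(a)x,x}=\sum_{l\ge1}\ip{a\zeta_l,\eta_l}\quad\text{for all } a\in\fA_n,
\]
for some square summable sequences $(\zeta_l)$ and $(\eta_l)$ in $\Fock$. The isometries $U_l\xi_w=\xi_{w21^l}$ commute with $\fA_n$ and have orthogonal ranges. So the sum equals $\ip{a\sum_lU_l\zeta_l,\sum_lU_l\eta_l}$, and $x\in\vac$.
\end{proof}

\begin{cor}\label{C:incl}
For every representation, $\vl\subset\vac$.
\end{cor}

\begin{proof}
Since $\fW'\cX(\sigma)\subset\cX(\sigma)$, the projection $E$ onto $\vac^\perp$ belongs to $\fW$, and $EX=0$ for all $X\in\cX(\sigma)$. Theorem~\ref{T:lift} gives $a_\nu\in\fA_n$ with $\sigma(a_\nu)\to E$ and $a_\nu\to0$ weak-$*$. For fixed $k$, the polynomials $p_\nu=\sum_{|w|<k}\ip{a_\nu\xi_\mt,\xi_w}L_w$ tend to $0$ in norm, and $\sigma(a_\nu-p_\nu)\in\fS_0^k$. Hence $E\in\fJ$, and $\vl\subset\ker E=\vac$.
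\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The density theorem}\label{S:kap}

The following statement contains both the density theorem of \cite{DLP} and its converse.

\begin{thm}[Davidson--Li--Pitts]\label{T:main}
For a representation $\sigma$, the following are equivalent.
\begin{enumerate}
\item For every $k$, the unit ball of $M_k(\sigma(\fA_n))$ is weak-$*$ dense in that of $M_k(\fS)$.
\item The unit ball of $\sigma(\fA_n)$ is \wot-dense in that of $\fS$.
\item The \wot-closure of the unit ball of $\sigma(\fA_n)$ has non-empty norm interior in $\fS$.
\item $\sigma$ is regular.
\item Either $\cX(\sigma)=\{0\}$, or some finite multiple $\sigma^{(m)}$ has a wandering vector.
\end{enumerate}
When these hold, $\fS$ is also the weak-$*$ closure of $\sigma(\fA_n)$.
\end{thm}

\begin{proof}
Clearly (1) implies the last assertion, and (1) $\Rightarrow$ (2) $\Rightarrow$ (3).

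\emph{Suppose that \textup{(5)} holds.} We prove (1) and (4). If $\cX(\sigma)=\{0\}$, put $\Phi=0$. Otherwise choose an isometry $V\in\cX(\sigma^{(m)})$ and put $\Phi(T)=V^*T^{(m)}V$, so that $\Phi(S_w)=L_w$. In either case $\Phi$ is a \wot-continuous complete contraction of $\fS$ into $\fL_n$, and
\begin{equation}\label{E:Phi}
 TX=X\Phi(T)\quad\text{for all } T\in\fS \text{ and } X\in\cX(\sigma),
\end{equation}
since both sides are \wot-continuous in $T$ and agree on words. For a contraction $T\in M_k(\fS)$, apply Theorem~\ref{T:lift} with $A=[\Phi(T_{ij})]$. This proves (1).

If $T\in\fJ$, then $\Phi(T)=Q_k\Phi(T)$ for every $k$, so $\Phi(T)=0$. By \eqref{E:Phi} and Proposition~\ref{P:ac}, $T$ vanishes on $\vac$. Thus $\vac\subset\vl$, and Corollary~\ref{C:incl} gives (4).

\emph{Suppose that \textup{(5)} fails.} We show that (4) and (3) fail. No $\sigma^{(m)}$ has a wandering vector, so Lemma~\ref{L:kill} applies to $D^{(m)}$ for every $D\in\fW$ and every $m$. This says that $D$ is in the strong closure of $\sigma(\fA_n)$. Hence $\fS=\fW$, and $I=S_1^{*k}S_1^k\in\fS S_1^k\subset\fS_0^k$ for all $k$. So $\vl=\{0\}$. But $\cX(\sigma)\neq\{0\}$, so $\vac\ne\{0\}$ and (4) fails.

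If (3) held, then by convexity and symmetry there would be a constant $r$ such that every contraction in $\fS$ lies in the \wot-closure of $\{\sigma(a):a\in\fA_n,\ \|a\|\le r\}$. For such $a$, and for $X\in\cX(\sigma)$, $\zeta\in\Fock$ and $y\in\cH$,
\[
 |\ip{\sigma(a)S_1^kX\zeta,y}|=|\ip{aL_1^k\zeta,Q_kX^*y}|\le r\|\zeta\|\,\|Q_kX^*y\| .
\]
Let $\sigma(a)$ tend to $S_1^{*k}$, and then let $k\to\infty$. We obtain $\ip{X\zeta,y}=0$, contrary to $\cX(\sigma)\ne\{0\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of wandering vectors}\label{S:wander}

In this section we show that condition (5) always holds, with $m=1$. This is due to Kennedy \cite{K1,K2}. Two ideas are taken from his work: successive approximation in the manner of S.~Brown \cite{Br}, and the use of a long word to make a vector nearly wandering \cite[Section~4]{K1}. We measure errors in $\Fock$ rather than in a predual, and control the cross terms by averaging over words. The non-commutative Toeplitz operators and the predual factorization theorems of \cite{K1,K2} are then not needed.

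Call $x$ a \emph{Bessel vector} if $x=X\xi_\mt$ for some $X\in\cX(\sigma)$. These vectors form a linear space. It is invariant under each $S_u$, as one sees by composing $X$ with the isometry $\xi_w\mapsto\xi_{wu}$. Hence it is dense in $\vac$. For a Bessel vector $x=X\xi_\mt$ and any $y\in\cH$, put
\[
 [x,y]=X^*y=\sum_w\ip{y,S_wx}\,\xi_w\in\Fock .
\]
This is conjugate linear in $x$ and linear in $y$. Comparing coefficients gives
\begin{equation}\label{E:shift}
 [x,S_uy]=L_u[x,y]+\sum_{u=wv,\ v\ne\mt}\ip{S_vy,x}\,\xi_w ,
\end{equation}
and the terms on the right are pairwise orthogonal.

\begin{lem}\label{L:h}
Suppose that $\sum_iS_iS_i^*=I$ and that the Bessel vectors are dense in $\cH$. Given a Bessel vector $x$, a vector $y$ and $\ep>0$, there is a Bessel vector $h$ of norm one such that
\[
 \|[x,h]\|^2+\|[h,x]\|^2+\|[h,y]\|^2+\|[h,h]-\xi_\mt\|^2<\ep^2 .
\]
\end{lem}

\begin{proof}
Write $x=X\xi_\mt$, let $gg^*$ denote the operator $\ip{\,\cdot\,,g}g$, and put
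\[
 K=XX^*+\sum_{v\ne\mt}n^{-|v|}(S_v^*x)(S_v^*x)^* .
\]
The series converges in norm, because $\sum_{|v|=j}\|S_v^*x\|^2=\|x\|^2$ and $n\ge2$. Consider the unital positive maps $\Theta_k(T)=\sum_{|w|=k}S_wTS_w^*$. For $z\in\cH$ and any Bessel vector $g$, both
\[
 \ip{\Theta_k(XX^*)z,z}=\|Q_k[x,z]\|^2\quad\text{and}\quad \ip{\Theta_k(gg^*)z,z}\le\|Q_k[g,z]\|^2
\]
tend to $0$. By density, $K-XX^*$ is a norm limit of finite sums of such operators $gg^*$. So $\ip{\Theta_k(K)z,z}\to0$, which rules out $K\ge\ep^2I$. Choose a Bessel vector $g$ of norm one with $\ip{Kg,g}<\ep^2$.

We take $h=S_ug$ and average over the $n^k$ words $u$ of length $k$. A word $v$ with $|v|\le k$ is a final segment of a proportion $n^{-|v|}$ of them. Hence by \eqref{E:shift},
\[
 n^{-k}\sum_{|u|=k}\|[x,S_ug]\|^2\le\|[x,g]\|^2+\sum_{v\ne\mt}n^{-|v|}|\ip{S_vg,x}|^2=\ip{Kg,g}<\ep^2 .
\]
It therefore suffices to show that the \emph{sums} over $u$ of the other three terms are bounded independently of $k$. For $z=x$ or $z=y$,
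\[
 \sum_{|u|=k}\|[S_ug,z]\|^2=\sum_{|u|=k}\sum_w|\ip{z,S_{wu}g}|^2\le\|[g,z]\|^2 .
\]
Finally,
\[
 \sum_{|u|=k}\|[S_ug,S_ug]-\xi_\mt\|^2=\sum_{|u|=k}\sum_{w\ne\mt}|\ip{S_ug,S_{wu}g}|^2\le\|[g,g]\|^2 .
\]
To see the last inequality, note that a term vanishes unless $wu=uv$ for some $v\ne\mt$, in which case it equals $|\ip{g,S_vg}|^2$. Each $v$ arises at most once: the relation $w^ku=uv^k$ shows that $u$ consists of the last $k$ letters of $v^k$, and then $w$ is determined as well.
\end{proof}

\begin{thm}[Kennedy]\label{T:wander}
If $\cX(\sigma)\ne\{0\}$, then $\sigma$ has a wandering vector.
\end{thm}

\begin{proof}
Restricting the $S_i$ to the invariant subspace $\vac$, we may assume that the Bessel vectors are dense. By (B), we may also assume that $\sum_iS_iS_i^*=I$.

Suppose that $x$ is a Bessel vector, $y\in\cH$, $\delta>0$ and $\|\xi_\mt-[x,y]\|<\delta^2$. We claim that there are a Bessel vector $x'$ and a vector $y'$ with
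\[
 \|x'-x\|\le\delta,\qquad \|y'-y\|\le\delta,\qquad \|\xi_\mt-[x',y']\|<(\delta/2)^2 .
\]
Truncate $\xi_\mt-[x,y]$ to a finite sum $\eta=\sum c_u\xi_u$ with $\|\eta\|<\delta^2$ and $\|\xi_\mt-[x,y]-\eta\|<(\delta/2)^2$. Let $c=\sum|c_u|$. For $\ep>0$, take $h$ from Lemma~\ref{L:h} and put $f=\sum c_uS_uh$. By \eqref{E:shift}, for every word $u$,
\[
 \|[x,S_uh]\|\le\|[x,h]\|+\|[h,x]\|\le2\ep,\qquad
 \|[h,S_uh]-\xi_u\|\le2\|[h,h]-\xi_\mt\|\le2\ep .
\]
Thus $\|[x,f]\|\le2c\ep$ and $\|[h,f]-\eta\|\le2c\ep$. Also $\|f\|^2=\ip{[h,f],\eta}\le(\|\eta\|+2c\ep)\|\eta\|$, so $\|f\|\le\delta^2$ when $\ep$ is small. Put $x'=x+\delta h$ and $y'=y+\delta^{-1}f$. Then
\[
 [x',y']=[x,y]+[h,f]+\delta[h,y]+\delta^{-1}[x,f]
\]
is within $(2c+\delta+2c\delta^{-1})\ep$ of $[x,y]+\eta$. The claim follows on taking $\ep$ small enough.

Start with $x=y=0$ and $\delta=2$, and apply the claim repeatedly, halving $\delta$ each time. The two sequences obtained are Cauchy. Their limits $x$ and $y$ satisfy $\ip{y,x}=1$ and $\ip{y,S_wx}=0$ for all $w\ne\mt$. If $\cM=\overline{\sigma(\fA_n)x}$, then $y$ is orthogonal to $\sum_iS_i\cM$ but not to $\cM$. By (B), $\cM$ contains a wandering vector.
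\end{proof}

Theorems~\ref{T:main} and~\ref{T:wander} now give the unconditional form of the density theorem.

\begin{cor}
For $2\le n<\infty$, every representation $\sigma$ of $\cE_n$ is regular. The weak-$*$ and \wot-closures of $\sigma(\fA_n)$ coincide, and for every $k$ the unit ball of $M_k(\sigma(\fA_n))$ is weak-$*$ dense in the unit ball of $M_k(\fS)$.
\end{cor}

\end{document}
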